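\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\title{The restricted likelihood ratio test for correlation is nearly most stringent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Standard tests for correlated regression errors can have almost no power against strong correlation. The known remedies for this ``zero-power trap'' repair the power function at the end of the parameter space. We ask how close a single test can come to the power envelope on the \emph{whole} parameter space, and which test gets there. For serial and spatial autoregressive errors the answer is the restricted likelihood ratio test. Its power is close to one wherever the envelope is. In each individual problem, its largest distance from the envelope is the smallest possible, up to a logarithmic factor and an exponentially small term. We also determine the order of this distance: it is $n^{-2}$ for serial correlation and $n^{-1}$ on every connected network of bounded degree. The bounds hold in finite samples, uniformly over design matrices with a given number of columns. In contrast, the known remedies can have power near zero where the envelope is near one.
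\end{abstract}

\section{Introduction}

A researcher who tests regression errors for correlation rarely knows how strong the correlation would be under the alternative. She would like a test that does well against all strengths. It has been known since \cite{A48} that a uniformly most powerful test exists only in exceptional cases. Practice has therefore settled on tests tuned to one part of the alternative: the Durbin-Watson and Cliff-Ord tests are tuned to weak correlation, and point-optimal tests to a chosen value \citep{K88,DK91}. Elsewhere such tests can fail completely. \cite{K85,K05} showed that the power can tend to zero as the correlation grows, and \cite{M10,M12} and \cite{PP17} developed the theory of this zero-power trap.

\cite{P18} studied three remedies. The one he recommends adapts the power enhancement principle of \cite{FLY15}. For a fixed design and covariance model, it has limiting power one and approximately keeps the power of an initial test on compact sets. It needs a tuning parameter, and the covariance matrix has to degenerate along a single direction outside the span of the regressors. More importantly, it comes with no guarantee relative to the power envelope. The question behind this literature thus remains open: how much power \emph{must} be lost because the strength of the correlation is unknown, and is there a test that loses no more than that?

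We answer both parts. Let $R(\varphi)$ be the largest amount by which the power of a test $\varphi$ falls short of the envelope. Let $R_*$ be the infimum of $R(\varphi)$ over all tests of the given level; a test attaining it is called most stringent. Let $\psi$ be the restricted (REML) likelihood ratio test with its exact critical value. Our main result is that
\[
R_*\le R(\psi)\le C R_*\log^8(e/R_*)+Ce^{-cn}.
\]
The constants depend only on the level, the number of regressors and a norm bound on the model. Thus, whenever some test is nearly uniformly most powerful, $\psi$ is. We also show that $\psi$ avoids the trap uniformly over designs, networks and sample sizes, and we find the exact order of $R_*$ and $R(\psi)$.

The test $\psi$ is of course not new, and neither is the link between power loss and the curvature of a model \citep{E75}. Asymptotic expansions against contiguous alternatives in a fixed regular model give a loss proportional to the squared curvature, see \cite{Am85} and, for time series, \cite{T91}. \cite{Ka78,Ka81} studied the shortcoming of likelihood ratio and locally most powerful tests for i.i.d.\ samples from (curved) exponential families. That autoregressions have small curvature was observed by \cite{vG99} and, for the restricted likelihood, by \cite{CD09}. \cite{KF26} use a one-step approximation to the restricted likelihood in spatial models. Near-optimality of a test in one given problem can be examined numerically \citep{EMW15,KMS25}. To our knowledge, no earlier result bounds the distance to the envelope uniformly up to the boundary of the parameter space and over all designs, or compares it with $R_*$ problem by problem. Such a comparison is no general property of likelihood ratio tests, which can be very poor \citep{L06}.

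\smallskip

Section~\ref{sec:fram} sets up the framework. Section~\ref{sec:trap} shows that the trap survives the known remedies, and that without a norm bound no test can keep up with the envelope. Section~\ref{sec:main} contains the three main theorems, and Section~\ref{sec:ex} applies them to serial and network correlation. Section~\ref{sec:concl} concludes. The proofs are in Appendices~\ref{app:aux}--\ref{app:ex}.

\section{Framework}\label{sec:fram}

\subsection{Model and testing problem}

We observe $y\sim N(X\beta,\sigma^2\Sigma(\rho))$, where $X\in\R^{n\times k}$ is a known matrix of rank $k$, with $1\le k\le n-2$, and $\Sigma(\cdot)$ is a known function from $[0,1)$ to the positive definite matrices. The parameters $\beta\in\R^k$, $\sigma>0$ and $\rho\in[0,1)$ are unknown. We test $\rho=0$ against $\rho>0$ at a level $\alpha\in(0,1/5]$. The spectral and Frobenius norms are denoted by $\|\cdot\|$ and $\|\cdot\|_F$, and $K\ge1$ is a fixed number.

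\begin{assumption}\label{as:1}
$M(\rho):=\Sigma(\rho)^{-1}=I_n+\rho M_1+\rho^2M_2$, where
\begin{enumerate}
\item[(i)] $\|M_1\|\le K$, $\|M_2\|\le K$, $\tr M_1=0$ and $\tr M_2\ge0$;
\item[(ii)] the derivative satisfies $|x'\dot M(\rho)x|\le Kn(1-\rho)^{-1}x'M(\rho)x$ for all $x$ and $\rho$.
\end{enumerate}
\end{assumption}

Part (ii) is used only to cover small $n$ in Theorem~\ref{thm:trap}. The following models satisfy the assumption, see Appendix~\ref{app:ex}.

\begin{example}[Serial correlation]\label{ex:ar}
$\Sigma(\rho)_{ij}=\rho^{|i-j|}/(1-\rho^2)$. Here $K$ is an absolute constant.
\end{example}

\begin{example}[Undirected networks]\label{ex:und}
Consider the spatial error model
\begin{equation}\label{eq:sem}
M(\rho)=(I_n-\rho W)'(I_n-\rho W),
\end{equation}
where $W$ is nonnegative with zero diagonal. Let $W=\Lambda^{-1}S$ have spectral radius one, with $S$ symmetric and $\Lambda$ a positive diagonal matrix of condition number at most $w$. Then $K$ depends only on $w$. After the usual rescaling of $\rho$, \emph{every} nonzero symmetric weights matrix is covered with $w=1$. Row-standardized matrices are covered with $w$ the ratio of the largest to the smallest degree.
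\end{example}

\begin{example}[Directed networks]\label{ex:dir}
In \eqref{eq:sem}, let $W$ have row sums at most one and $\|W\|\le w$. Again $K$ depends only on $w$. The norm bound follows from the customary assumption of bounded column sums.
\end{example}

\subsection{Notation, invariance and the likelihood ratio test}

Throughout, $c$ and $C$ are positive constants that depend \emph{only on $\alpha$, $k$ and $K$}. Their values may change from one occurrence to the next. Put $m=n-k$. Let $\Pi_X$ be the orthogonal projection onto $\spn(X)$, and let the rows of $C_X\in\R^{m\times n}$ be an orthonormal basis of $\spn(X)^\perp$.

A test is invariant if it is unaffected by $y\mapsto ay+Xb$ for $a\neq0$ and $b\in\R^k$. Up to a null set, such a test is an even function of $u=\sqrt m\,C_Xy/\|C_Xy\|$. The law $P_\rho$ of $u$ depends only on $\rho$, and we write $E_\rho$ for its expectation. Under $P_0$, the vector $u$ is uniform on the sphere of radius $\sqrt m$. Define
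\begin{gather*}
F(\rho)=(C_X\Sigma(\rho)C_X')^{-1},\qquad A_\rho=\frac{mF(\rho)}{\tr F(\rho)},\qquad H_\rho=I_m-A_\rho,\\
d_\rho=\|H_\rho\|_F,\qquad D_\rho=-\tfrac12\log\det A_\rho\ge0 .
\end{gather*}
The density of $P_\rho$ with respect to $P_0$ is \citep{K80}
\[
L_\rho(u)=e^{-D_\rho}\,(u'A_\rho u/m)^{-m/2}.
\]
For a symmetric traceless $B$ with $\|B\|_F=1$, let $\kappa_B$ be the upper $\alpha$-quantile of $u'Bu$ under $P_0$, and put $p_B(u)=u'Bu-\kappa_B$. The quantile is unique, because the law of $u'Bu$ is continuous and its support is an interval. If $d_\rho>0$, write $B_\rho=H_\rho/d_\rho$ and $p_\rho=p_{B_\rho}$. The most powerful invariant test against $\rho$ is
\[
\varphi_\rho=\one\{p_\rho>0\}=\one\{L_\rho>t_\rho\},
\]
where $t_\rho$ is the upper $\alpha$-quantile of $L_\rho$. Its power $\pi^*(\rho)=E_\rho\varphi_\rho$ is the \emph{power envelope}. If $d_\rho=0$, then $P_\rho=P_0$, and we set $t_\rho=1$ and $\pi^*(\rho)=\alpha$. We study the shortcoming
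\[
R(\varphi)=\sup_{0<\rho<1}\,[\pi^*(\rho)-E_\rho\varphi]\qquad\text{and}\qquad R_*=\inf_\varphi R(\varphi),
\]
where the infimum is over invariant tests with $E_0\varphi\le\alpha$.

The restricted likelihood ratio statistic is $L^*=\sup_{0\le\rho<1}L_\rho$. Let $t=\inf\{s:P_0(L^*>s)\le\alpha\}$. The test $\psi$ rejects if $L^*>t$, accepts if $L^*<t$, and randomizes on $\{L^*=t\}$ if this is needed for $E_0\psi=\alpha$. Since $P_0$ is known, $t$ can be computed by simulation.

\begin{remark}
By the Hunt-Stein theorem \citep[Chapter~8]{LR05}, $R_*$ does not change if all level $\alpha$ tests are admitted and the supremum in $R$ also runs over $\beta$ and $\sigma$. Our lower bounds therefore apply to all tests. The results for invariant tests extend to elliptical errors without an atom at zero, which give $u$ the same law.
\end{remark}

\section{The zero-power trap revisited}\label{sec:trap}

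Consider \eqref{eq:sem} with an irreducible $W$ whose normalized Perron eigenvector $f_0$ is not in $\spn(X)$. The Cliff-Ord test rejects for large $u'C_XWC_X'u$. The three remedies in Section~4 of \cite{P18} are:
\begin{enumerate}
\item[(a)] the test that rejects for large $(u'C_Xf_0)^2$;
\item[(b)] the Cliff-Ord test with $f_0$ added as an artificial regressor;
\item[(c)] the size $\alpha$ union of the Cliff-Ord region of size $\alpha-\varepsilon$ and a region of type (a).
\end{enumerate}
Tests (a) and (c) have limiting power one as $\rho\to1$. This does not rule out a trap just before the limit.

\begin{proposition}\label{prop:fail}
Let $n$ be a sufficiently large multiple of four, and let $\eta>0$. There are an irreducible symmetric $W$ as in Example~\ref{ex:und} with $\|W\|_F^2\ge n/3$, a design $X\in\R^{n\times2}$ with $f_0\notin\spn(X)$, and a $\rho\in(0,1)$ with $\pi^*(\rho)>1-\eta$, at which the Cliff-Ord test and the tests \emph{(a)}, \emph{(b)} and \emph{(c)} all have power less than $\eta$. For \emph{(c)} this holds simultaneously for all $\varepsilon\in(0,\alpha)$.
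\end{proposition}

On these same problems $R(\psi)\le C/n$, by Corollary~\ref{cor:ex} below. The next result shows that the norm bound in Example~\ref{ex:dir} cannot be dropped, whatever test is used.

\begin{proposition}\label{prop:hub}
There is a sequence of models \eqref{eq:sem} with $k=1$ and row sums of $W$ at most one, and there are intervals $J_j\subset(0,1)$, such that $\inf_{\rho\in J_j}\pi^*(\rho)\to1$, while for large $j$ every invariant level $\alpha$ test has power at most $0.9$ at some $\rho\in J_j$.
\end{proposition}

\section{Near-optimality of the likelihood ratio test}\label{sec:main}

\subsection{Avoiding the trap uniformly}

\begin{theorem}\label{thm:trap}
Suppose Assumption~\ref{as:1} holds. Then $t\le C$, and for every $\rho\in[0,1)$
\[
E_\rho\psi\ge c\qquad\text{and}\qquad 1-E_\rho\psi\le C\,(1-\pi^*(\rho))^{c}.
\]
\end{theorem}

Thus $\psi$ never falls into the trap. Moreover, let $n$, $X$, $\Sigma$ and $\rho$ vary arbitrarily along a sequence, with $\alpha$, $k$ and $K$ fixed. If the power of any invariant level $\alpha$ test tends to one, even of a test that knows $\rho$, then so does the power of $\psi$. The limit $\rho\to1$ in a fixed model is a special case. No concentration direction is required.

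\subsection{Comparison with the most stringent test}

We begin with a lower bound for all tests. It quantifies the non-existence of uniformly most powerful tests. Put $w_\rho=t_\rho\min(d_\rho,1)$.

\begin{proposition}\label{prop:low}
Suppose Assumption~\ref{as:1} holds. If $d_\rho>0$ and $d_{\rho'}>0$, then
\[
R_*\ge c\,\min(w_\rho,w_{\rho'})\,\|B_\rho-B_{\rho'}\|_F^2 .
\]
\end{proposition}

Our main result is the following. We read $0\cdot\log^8(e/0)$ as $0$.

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{as:1} holds. Then
\[
R(\psi)\le C\,R_*\log^8(e/R_*)+Ce^{-cn}.
\]
\end{theorem}

Both sides refer to the same $X$ and $\Sigma$, so the comparison is not merely with a worst case. The theorem does not require that $\rho$ be identified, that the information grow with $n$, or that any statistic be approximately normal. It therefore covers dense networks as well as sparse ones.

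The idea of the proof is simple. If $R_*=0$, all point-optimal rejection regions coincide. Since $t\ge t_\rho$ for every $\rho$, the region $\{L^*>t\}$ lies in this common region. If $R_*$ is merely small, Proposition~\ref{prop:low} shows that the regions for moderate alternatives nearly coincide. Distant alternatives can have quite different point-optimal regions, but a smoothing argument shows that their likelihood is rarely large outside the common one.

\subsection{How much power is lost?}

To evaluate $R_*$ we add an identification condition. Write $Z^\circ$ for the traceless part of a square matrix $Z$. Put $N=\|M_1\|_F^2$, which plays the role of an effective sample size.

\begin{assumption}\label{as:2}
$\|M_2\|_F\le K\sqrt N$, and $\|M(\rho)^\circ\|_F\ge\rho\sqrt N/K$ for all $\rho\in[0,1)$.
\end{assumption}

This condition does not involve $X$. It holds in Examples~\ref{ex:ar} and~\ref{ex:und}, with $K$ as described there. The linear and quadratic Taylor coefficients of $F$ at zero are
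\[
F_1=C_XM_1C_X'\qquad\text{and}\qquad F_2=C_X(M_2-M_1\Pi_XM_1)C_X'.
\]
Define
\[
\gamma=N^{-1}\min_{a,b\in\R}\|F_2-aI_m-bF_1\|_F .
\]
This is a version of Efron's curvature at $\rho=0$, with the scale direction projected out.

\begin{theorem}\label{thm:rate}
Suppose Assumptions~\ref{as:1} and~\ref{as:2} hold. There is an $N_0=N_0(\alpha,k,K)$ such that $N\ge N_0$ implies $\gamma^2\le C/N$ and
\[
c\gamma^2-CN^{-3}\le R_*\le R(\psi)\le C(\gamma^2+N^{-3}).
\]
\end{theorem}

Here there is no logarithmic factor. One number, computed at the null hypothesis, gives the order of the unavoidable loss on the whole parameter space.

\section{Serial and network correlation}\label{sec:ex}

\begin{corollary}\label{cor:ex}
The following holds for every design matrix with $k$ columns.
\begin{enumerate}
\item In Example~\ref{ex:ar}, $R(\psi)\le Cn^{-2}$. If $n\ge C$ and the first observation has leverage $(\Pi_X)_{11}\le1/2$, then $R_*\ge cn^{-2}$.
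\item In Example~\ref{ex:und}, $R(\psi)\le C/\|W\|_F^2$.
\item Let $W$ be the adjacency matrix of a connected graph with degrees at most $\bar d$, either row-standardized or divided by its largest eigenvalue. Then, for $n\ge C$,
\[
c/n\le R_*\le R(\psi)\le C/n,
\]
with constants depending only on $\alpha$, $k$ and $\bar d$.
\end{enumerate}
\end{corollary}

Part~3 includes the Queen lattices used by \cite{K05} and \cite{P18}. On such a lattice the Cliff-Ord test and each point-optimal test have shortcoming one on a nonempty open set of designs, however large $n$ is (see \citealp{M12}, and Section~3.2 of \citealp{P18}). On the same designs, the power of $\psi$ is within $C/n$ of the envelope at every $\rho$, and no test achieves a better order.

\section{Conclusion}\label{sec:concl}

In the models considered, the zero-power trap can be avoided without diagnosing it and without modifying an initial test. The restricted likelihood ratio test has no tuning parameter, avoids the trap uniformly, and stays essentially as close to the power envelope as any test can. Our constants are not optimized, so the bounds give orders of magnitude and are not numerical guarantees for a small sample. The constants also depend on $k$, and we have not treated a growing number of regressors. We do not know whether a logarithmic factor is needed in Theorem~\ref{thm:main}.

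\appendix
\begin{center}\Large\textbf{Appendices}\end{center}

\section{Auxiliary results}\label{app:aux}

Assumption~\ref{as:1} is in force in this appendix. Under $P_0$ we write $u=\sqrt m\,z/\|z\|$ with $z\sim N(0,I_m)$. The variable $\chi=\|z\|^2/m$ is independent of $u$, has mean one, and satisfies $\Pr(\chi\le2)\ge1/2$. Hence every quadratic form $f$ satisfies
\begin{equation}\label{eq:transfer}
P_0(|f(u)|\le x)\le2\Pr(|f(z)|\le2x),\qquad E_0f(u)^2\le Ef(z)^2 .
\end{equation}
On the sphere, $p_B$ is the quadratic form with matrix $B-\kappa_BI_m/m$. For symmetric traceless $H$ we have $E_0u'Hu=0$ and $E_0(u'Hu)^2=\frac{2m}{m+2}\|H\|_F^2$, where the factor lies in $[1,2]$. We use three standard facts.
\begin{enumerate}
\item[(F1)] Bernstein's inequality: $\Pr(|z'Hz-\tr H|>x)\le2\exp(-c\min(x^2/\|H\|_F^2,\,x/\|H\|))$ for symmetric $H$. It also holds for $u'Hu=E(z'Hz\mid u)$, whose moment generating function is smaller by Jensen's inequality.
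\item[(F2)] If $S\ne0$ is positive semidefinite and $\nu=\tr S/\|S\|$, then $\Pr(z'Sz\le s\tr S)\le(es)^{\nu/2}$. Indeed, for $\|S\|=1$ Chernoff's bound is at most $e^{\tau s\nu}(1+2\tau)^{-\nu/2}$, and we take $\tau=1/(2s)$.
\item[(F3)] A nonzero polynomial $f$ of degree at most four in Gaussian variables satisfies $\Pr(|f|\le s(Ef^2)^{1/2})\le Cs^{1/4}$ \citep[Theorem~8]{CW01}. By \eqref{eq:transfer}, the same holds for quadratic forms in $u$. It holds likewise for functions that are quadratic forms in each of two independent copies of $u$.
\end{enumerate}

\begin{lemma}\label{lem:struct}
We have $\|A_\rho\|\le K_1$ and $\|H_\rho\|\le K_1$, where $K_1=6Kk$. The space $\cV=\spn\{H_\rho:0\le\rho<1\}$ has dimension at most $2k+3$. For $0<\eta\le r$, the set $\{H_\rho:d_\rho\le r\}$ can be split into at most $Cr/\eta$ sets of Frobenius diameter at most $\eta$.
\end{lemma}

\begin{proof}
Write $M=M(\rho)$. We use the standard identity
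\begin{equation}\label{eq:schur}
C_X'F(\rho)C_X=M-MX(X'MX)^{-1}X'M .
\end{equation}
The subtracted matrix has rank $k$ and lies between $0$ and $M$. Since $\|M\|\le3K$ and $\tr M\ge n$, we get $\|F(\rho)\|\le3K$ and $\tr F(\rho)\ge n-3Kk$. If $n\ge6Kk$, then $\|A_\rho\|\le6K$. Otherwise $\|A_\rho\|\le m\le6Kk$. The bound on $H_\rho$ follows.

By \eqref{eq:schur}, $Q(\rho)=\det(X'MX)F(\rho)$ is a matrix polynomial of degree at most $2k+2$. As $H_\rho=-mQ(\rho)^\circ/\tr Q(\rho)$, the dimension bound follows. The coordinates of $H_\rho$ in an orthonormal basis of $\cV$ are rational functions of bounded degree. Hence $[0,1)$ splits into at most $C$ intervals on which all of them are monotone. On one such interval, choose signs that make them nondecreasing, and let $s(\rho)$ be their signed sum. Then $\|H_\rho-H_{\rho'}\|_F\le|s(\rho)-s(\rho')|$ and $|s(\rho)|\le Cd_\rho$. Now split according to the value of $s$.
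\end{proof}

Let $V_1,V_2,\dots$ be an orthonormal basis of $\cV$, and define
\[
Y=\Big(\sum_j(u'V_ju)^2\Big)^{1/2},\qquad\cH=\Big\{\sup_\rho u'H_\rho u\le m/2\Big\},\qquad\cG_\lambda=\cH\cap\{Y\le\lambda\}.
\]
Then $|u'Hu|\le\|H\|_FY$ for all $H\in\cV$, and
\begin{equation}\label{eq:good}
P_0(\cG_\lambda^c)\le Ce^{-c\lambda}+Ce^{-cn}.
\end{equation}
For $Y$ this is (F1). For $\cH$, take a $1/4$-net, in spectral norm, of $\{H\in\cV:\|H\|\le K_1\}$. It has at most $C$ elements. Each satisfies $\|H\|_F^2\le K_1^2m$, so $P_0(u'Hu>m/4)\le2e^{-cm}$ by (F1).

\begin{lemma}\label{lem:quad}
Let $B,\tilde B\in\cV$ have Frobenius norm one, let $\theta=\|B-\tilde B\|_F$, and let $0<h\le1$. Then:
\begin{enumerate}
\item[(a)] $c\le\kappa_B\le C$;
\item[(b)] $P_0(|p_B|\le h)\le Ch\log^2(e/h)$;
\item[(c)] $P_0(0<p_B\le h,\ Y\le C)\ge ch$, and the same holds for $-p_B$;
\item[(d)] $P_0(p_Bp_{\tilde B}<0,\ |p_B|\ge c\theta,\ |p_{\tilde B}|\ge c\theta)\ge c\theta$.
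\end{enumerate}
\end{lemma}

\begin{proof}
(a) The upper bound is Chebyshev's inequality. The sum of two independent copies of $z'Bz$ is a centered linear combination of independent exponential variables, so it is log-concave. It is therefore positive with probability at least $1/e$ \citep[Lemma~5.4]{LV07}. Hence $P_0(u'Bu>0)\ge1-\sqrt{1-1/e}>0.204$. By (F3), $P_0(u'Bu>c)>1/5\ge\alpha$ for small $c$.

(b) By \eqref{eq:transfer} it suffices to treat $f=\sum_i\mu_iz_i^2$, where the $\mu_i$ are the eigenvalues of $B-\kappa_BI_m/m$. Note that $1\le\sum\mu_i^2\le C$ and $\Pr(f>0)=\alpha$. Let $|\mu_1|$ be maximal, and put $s^2=\sum_{i\ge2}\mu_i^2$ and $l=\log(e/h)$. Let $c_1$ be a small constant.

Suppose $s\ge c_1/l$. Since $\sum_{i<j}\mu_i^2\mu_j^2\ge s^2/2$, the characteristic function $\phi$ of $f$ satisfies
\[
|\phi(\omega)|=\prod_i(1+4\omega^2\mu_i^2)^{-1/4}\le(1+8s^2\omega^4)^{-1/4}.
\]
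Esseen's inequality $\Pr(|f|\le h)\le Ch\int_{-1/h}^{1/h}|\phi|$ \citep[Chapter~1]{Pe95} gives the bound $Chs^{-1/2}l\le Chl^2$.

Suppose $s<c_1/l$. Then $|\mu_1|\ge1/2$, and $f=\mu_1(z_1^2-T)$ with $T$ independent of $z_1$ and $\Pr(z_1^2<T)\ge\alpha$. Define $a>0$ by $\Pr(z_1^2<3a)=\alpha/2$. Then $\Pr(T>3a)\ge\alpha/2$. If $c_1$ is small, (F1) gives $\Pr(|T-ET|>a)\le\alpha h/4$. Hence $ET\ge2a$ and $\Pr(T<a)\le h$. Given $T\ge a$, the probability of $|z_1^2-T|\le2h$ is at most $Ch$. This proves (b).

(c) and (d). Write $p=p_B$ and $q=p_{\tilde B}$. Let $v$ be an independent copy of $u$, and put $\Delta=p(u)q(v)-p(v)q(u)$. Then
\[
E\Delta^2=2E_0p^2\,\min_sE_0(q-sp)^2\ge\min_s\big[\|\tilde B-sB\|_F^2+(\kappa_{\tilde B}-s\kappa_B)^2\big]\ge c\theta^2 .
\]
For $s\ge0$ the last step uses $\|\tilde B-sB\|_F\ge\theta/2$. For $s<0$ it uses (a) and $\theta\le2$.

Let $\Gamma$ be the great circle through $u$ and $v$. By rotation invariance, a uniform point on $\Gamma$ has law $P_0$. In terms of the angle $\tau$ on $\Gamma$, a quadratic form is a linear combination of $1$, $\cos2\tau$ and $\sin2\tau$. The maximum of its square is thus at most three times the average of its square, and so $E\max_\Gamma Y^2\le C$. We also have $\Pr(p(u)>0>p(v))=\alpha(1-\alpha)$. By (F3) and Markov's inequality, the event
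\[
p(u)\ge c,\qquad p(v)\le-c,\qquad\max_\Gamma Y\le C,\qquad|\Delta|\ge c\theta
\]
has probability at least $\alpha/2$ for suitable constants. We work on this event. There $p$, $q$ and their first two derivatives in $\tau$ are bounded by $C$. Hence $p$ takes values in each of $(0,h]$ and $[-h,0)$ on a fraction at least $ch$ of $\Gamma$. This proves (c).

Modulo $\pi$, the function $p$ has two zeros $\tau_1,\tau_2$. Its slope there has absolute value $2(\max p\cdot|\min p|)^{1/2}\ge c$. Let $\tau_3$ maximize $p$, and put $s=q(\tau_3)/p(\tau_3)$. The three points are at mutual distance at least $c$ modulo $\pi$. Interpolation at these points gives
\[
\max_\Gamma|q-sp|\le C\max(|q(\tau_1)|,|q(\tau_2)|).
\]
Replacing $q$ by $q-sp$ does not change $\Delta$, so the left side is at least $c\theta$. Hence $|q|\ge c\theta$ on an interval of length $c\theta$ centered at a zero of $p$. On one side of this zero $p$ and $q$ have opposite signs, and $|p|\ge c\theta$ on the outer half of that side. This proves (d).
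\end{proof}

Write $\ell_\rho=\log L_\rho$, $\ell^*=\log L^*$, $t_*=\sup_\rho t_\rho$ and $\delta=\min(1,\sup_\rho d_\rho)$.

\begin{lemma}\label{lem:lik}
The following holds for all $\rho$ and $\rho'$.
\begin{enumerate}
\item[(a)] $D_\rho\ge cd_\rho^2$. If $\|H_\rho\|\le1/2$, then $D_\rho\le d_\rho^2/2$.
\item[(b)] $-D_\rho+cd_\rho\le\log t_\rho\le-D_\rho+Cd_\rho$. Moreover, $c\delta\le\log t_*\le C$ and $t\ge t_*$.
\item[(c)] If $d_\rho>0$, then $\ell_\rho-\log t_\rho$ has the sign of $p_\rho$. Its absolute value is at least $cd_\rho|p_\rho|$ everywhere, and at most $Cd_\rho|p_\rho|$ on $\cH$.
\item[(d)] $\ell_\rho\ge-D_\rho-d_\rho Y$ everywhere. On $\cH$,
\[
\ell_\rho\le-D_\rho+d_\rho Y\qquad\text{and}\qquad|\ell_\rho-\ell_{\rho'}|\le|D_\rho-D_{\rho'}|+\|H_\rho-H_{\rho'}\|_FY.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues $a_i$ of $A_\rho$ lie in $(0,K_1]$ and sum to $m$. Thus $D_\rho=\frac12\sum(a_i-1-\log a_i)$, which gives (a). Next,
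\begin{equation}\label{eq:g}
\ell_\rho=-D_\rho+g(u'H_\rho u),\qquad\log t_\rho=-D_\rho+g(d_\rho\kappa_{B_\rho}),\qquad g(x)=-\tfrac m2\log(1-x/m).
\end{equation}
The function $g$ is convex and increasing, with $g(0)=0$ and $g(x)\ge x/2$. Its derivative is at least $1/(2K_1)$ on the range of $u'H_\rho u$, and at most one on $(-\infty,m/2]$. The number $1-d_\rho\kappa_{B_\rho}/m$ is the lower $\alpha$-quantile of $u'A_\rho u/m$, a nonnegative form with mean one. By (F3) it is at least $c$. Hence the derivative of $g$ is at most $C$ on $(-\infty,d_\rho\kappa_{B_\rho}]$. Together with Lemma~\ref{lem:quad}(a), this gives (c), (d) and the bounds on $t_\rho$.

These bounds and (a) give $\log t_*\le C$. Since $d_\rho$ is continuous and $d_0=0$, we can choose $\rho$ such that $d_\rho$ is a small constant multiple of $\delta$. This gives $\log t_*\ge c\delta$. Finally, $P_0(L^*>s)\ge P_0(L_\rho>s)>\alpha$ for $s<t_\rho$, so $t\ge t_\rho$.
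\end{proof}

Given $\lambda\ge1$, call $\rho$ \emph{remote} if $D_\rho>C_0\lambda^2$. By Lemma~\ref{lem:lik} we can fix the constant $C_0$ such that
\begin{equation}\label{eq:remote}
\begin{aligned}
&\rho\text{ remote:}&&t_\rho\le e^{-\lambda},\text{ and }L_\rho\le e^{-\lambda}\text{ on }\cG_\lambda;\\
&\rho\text{ not remote:}&&d_\rho\le C\lambda .
\end{aligned}
\end{equation}
Finally, if $d_\rho>0$ and $E_0\varphi\le\alpha$, the Neyman-Pearson argument gives
\begin{equation}\label{eq:np}
\pi^*(\rho)-E_\rho\varphi=E_0\big[|L_\rho-t_\rho|\,|\varphi_\rho-\varphi|\big]+t_\rho(\alpha-E_0\varphi).
\end{equation}
For $\varphi=\psi$ the last term vanishes. The integrand is then at most $t$, because $L_\rho>t$ forces $\varphi_\rho=\psi=1$. Values of $\rho$ with $d_\rho=0$ contribute nothing to $R(\psi)$.

\section{Proofs for results in Section~\ref{sec:trap}}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
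Take two cycles of length $n/2$. Let $W_0$ be half the adjacency matrix of their disjoint union, let $J$ be the permutation matrix exchanging the two copies, and put $W_s=(1-s)W_0+sJ$ for $0\le s<1$. Then $\|W_s\|_F^2\ge n/3$, and $W_s$ is irreducible for $s>0$. Let $\iota$ and $a$ be the constant and the alternating $\pm1$ vector on a cycle. Let $f_0,f_1,f_2,f_3$ be the normalizations of $(\iota,\iota)$, $(\iota,-\iota)$, $(a,a)$, $(a,-a)$. They are orthonormal eigenvectors of $W_0$ with eigenvalues $1,1,-1,-1$, and $f_0$ is the Perron vector of $W_s$. Put
\[
X_s=(f_0+sf_2,\ f_1+f_3/2),\qquad v=f_3-f_1/2 .
\]
For $s>0$ the residual of $f_0$ is proportional to $f_2-sf_0$, which is orthogonal to $v$. The enlarged design of test (b) spans $\spn(f_0,f_2,f_1+f_3/2)$.

Under the null, the Rayleigh quotient of $W_s$ at the residual vector has mean and variance $O(1/n)$, for both designs and uniformly in $s$. So for large $n$ both size $\alpha$ critical values exceed $-1/2$. But $v'W_0v/v'v=-3/5$. Test (a) rejects only if the squared cosine between the residual and $f_2-sf_0$ exceeds a positive number that does not depend on $s$. Hence there is an $\eta'>0$ such that, for small $s>0$, the Cliff-Ord test and tests (a) and (b) accept whenever both residual vectors are within angle $\eta'$ of $\spn(v)$. Test (c) then accepts too, because its region lies in the union of the size $\alpha$ regions of the Cliff-Ord test and of (a). Decrease $\eta'$ so that this event has null probability at most $\alpha$.

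For $s=0$, $\beta=0$, $\sigma=1$ and $\rho\to1$, the vector $(1-\rho)y$ converges in law to a standard normal vector in $\spn(f_0,f_1)$. Its residuals with respect to $\spn(X_0)$ and $\spn(f_0,f_2,f_1+f_3/2)$ are almost surely nonzero multiples of $v$. For fixed $\rho$, the law of $y$ and the projection $\Pi_{X_s}$ are continuous in $s$. Choosing first $\rho$ near one and then $s>0$ small, we give the event probability greater than $1-\eta$. Its indicator is an invariant level $\alpha$ test, so $\pi^*(\rho)>1-\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hub}]
For $j\ge3$ take three layers of $1$, $j^2$ and $j^4$ units, with normalized indicator vectors $f_1,f_2,f_3$. Put $W=j(f_2f_1'+f_3f_2')$, whose row sums are zero or one, and $X=f_3+2f_2/j$. Let $\beta=0$ and $\sigma=1$. The residual coordinates along $f_1$ and $f_2-2f_3/j$ are
\[
z_1=\xi_1,\qquad z_2=(1+4/j^2)^{-1/2}\big[(1-2\rho)(\rho j\xi_1+\xi_2)-2\xi_3/j\big],
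\]
with $\xi\sim N(0,I_3)$. The other residual coordinates are standard normal and independent of $\xi$. Let $J_j=\{1/2-\theta/j:|\theta|\le1\}$. For fixed $\xi$, the map $\theta\mapsto z_2$ converges to $\theta\mapsto\theta\xi_1$ in $C^1[-1,1]$. The invariant test $\one\{|z_2-\theta z_1|\le\alpha|z_1|\}$ has level $\alpha$, and its power tends to one uniformly in $\theta$.

Now draw $\theta$ uniformly from $[-1,1]$. By the $C^1$ convergence, the law of $(z_1,z_2)$ converges in total variation to that of $(\xi_1,\theta\xi_1)$. On $\{|z_2|\le|z_1|\le3\}$ the limiting density is at least $0.4$ times the null density, and this set has null probability above $0.49$. The average type II error of any level $\alpha$ test is therefore at least $0.4(0.49-\alpha)-o(1)>0.1$.
\end{proof}

\section{Proofs for results in Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:trap}]
1) \emph{The critical value.} By \eqref{eq:good} there are constants $\lambda$ and $n_0$ such that $P_0(\cG_\lambda^c)<\alpha$ for $n\ge n_0$. On $\cG_\lambda$, Lemma~\ref{lem:lik} gives $\ell^*\le\sup_{d\ge0}(-cd^2+\lambda d)\le C$. So $t\le C$ for $n\ge n_0$.

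Let $n<n_0$. With $Q$ from the proof of Lemma~\ref{lem:struct}, write $Q(1-x)=\sum_jQ_jx^j$ and $f_u(x)=u'Q(1-x)u$ for $0<x\le1$. By Assumption~\ref{as:1}(ii), $2^{-Kn}M(1-x)\le M(1-x')\le2^{Kn}M(1-x)$ in the positive semidefinite order whenever $x/2\le x'\le x$. Such bounds pass to $F$ and to $\det(X'MX)$, so $f_u(x')\le Cf_u(x)$. All norms on the polynomials of degree at most $2k+2$ are equivalent, and therefore
\[
|u'Q_ju|\,x^j\le C\max_{x/2\le x'\le x}f_u(x')\le Cf_u(x).
\]
By (F3), with probability greater than $1-\alpha$ we have $|u'Q_ju|\ge c|\tr Q_j|$ for all $j$. In that case $\tr Q(1-x)\le Cf_u(x)$ for all $x$. This means $u'A_\rho u/m\ge c$ for all $\rho$, so $L^*\le c^{-m/2}\le C$. Again $t\le C$.

2) \emph{An upper bound on the type II error.} Write $D=D_\rho$. The event $\ell_\rho>-D/2$ is the event $u'A_\rho u<me^{-D/m}$. If $D\le4m$, it implies $u'H_\rho u>cD$. This has probability at most $2e^{-cD}$ by (F1), because $d_\rho^2\le CD$ and $\|H_\rho\|\le K_1$. If $D>4m$, then \eqref{eq:transfer} and (F2) bound its probability by $2(2e^{1-D/m})^{m/(2K_1)}\le2e^{-D/(4K_1)}$. Hence
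\[
1-E_\rho\psi\le E_0[L_\rho\one\{L_\rho\le t\}]\le e^{-D/2}+2te^{-cD}\le Ce^{-cD}.
\]

3) \emph{Conclusion.} By Lemma~\ref{lem:lik}(a),(d), we have $L_\rho\ge ce^{-2D}$ on an event $\{Y\le C\}$ of null probability at least $1-\alpha/2$. So every test of size $\alpha$ has both power and type II error at least $ce^{-2D}$. Applying this to $\varphi_\rho$ and using Step~2 gives $1-E_\rho\psi\le C(1-\pi^*(\rho))^c$. Applying it to $\psi$ gives $E_\rho\psi\ge\max(ce^{-2D},1-Ce^{-cD})$, which is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Lemma~\ref{lem:lik}(c) gives
\begin{equation}\label{eq:margin}
|L_\rho-t_\rho|\ge cw_\rho\min(|p_\rho|,1).
\end{equation}
Add \eqref{eq:np} for $\rho$ and $\rho'$, and restrict the expectations to the event in Lemma~\ref{lem:quad}(d) for $B_\rho$ and $B_{\rho'}$. There $|\varphi_\rho-\varphi|+|\varphi_{\rho'}-\varphi|=1$. Hence $2R(\varphi)\ge c\min(w_\rho,w_{\rho'})\theta^2$ for every invariant level $\alpha$ test $\varphi$.
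\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\epsilon=R_*+e^{-c_1n}$ and $\lambda=C_1\log(1/\epsilon)$. It suffices to prove $R(\psi)\le C\epsilon\lambda^8$ when $\epsilon$ is below a small constant. Choose $c_1$ small and $C_1\ge1$ large, so that the bounds $Ce^{-cn}$ and $Ce^{-c\lambda}$ coming from (F1) and \eqref{eq:good} are at most $C\epsilon$. Write $\cG=\cG_\lambda$, and fix an invariant level $\alpha$ test $\varphi$ with $R(\varphi)\le\epsilon$.

The Kullback-Leibler divergence $\mathrm{KL}(N(0,I_m)\,\|\,N(0,A_\rho^{-1}))$ equals $D_\rho$. If $\delta\le\epsilon\lambda^8$, then Pinsker's inequality and Lemma~\ref{lem:lik}(a) show that every $P_\rho$ is within $\delta/2$ of $P_0$ in total variation. Then $R(\psi)\le\delta$ and we are done. So assume $\delta>\epsilon\lambda^8$.

\smallskip
1) \emph{A reference test.} Choose $\rho_*$ with $\log t_{\rho_*}\ge\log t_*-\epsilon$, and write $B=B_{\rho_*}$ and $p=p_{\rho_*}$. Lemma~\ref{lem:lik}(b) gives $d_{\rho_*}\ge c\delta$ and $w_{\rho_*}\ge c\delta$, while $w_\rho\le C\delta$ for all $\rho$. So Proposition~\ref{prop:low} yields $\theta_\rho:=\|B_\rho-B\|_F\le C\sqrt{\epsilon/w_\rho}$. By Lemma~\ref{lem:quad}(c), for $0<x\le1$,
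\[
P_0(u'B_\rho u>\kappa_B+\lambda\theta_\rho+x)\le P_0(p>x)+P_0(\cG^c)\le\alpha-cx+C\epsilon .
\]
Thus $\kappa_{B_\rho}\le\kappa_B+\lambda\theta_\rho+C\epsilon$. The same holds with $B$ and $B_\rho$ exchanged. Therefore
\begin{equation}\label{eq:close}
|p_\rho-p|\le C\lambda\sqrt{\epsilon/w_\rho}\qquad\text{on }\cG .
\end{equation}

2) \emph{One distant alternative.} Call $\rho$ \emph{distant} if $t_\rho\le e^{-3}$. If such a $\rho$ exists, then $\delta\ge1/2$ by Lemma~\ref{lem:lik}(a),(b), and so $w_{\rho_*}\ge c$. We claim that there is an $\eta\in[c\lambda^{-4},1]$ such that, for every distant $\rho$ that is not remote,
\begin{equation}\label{eq:far}
P_0(L_\rho\ge s,\ p\le\eta)\le C\epsilon\,(s^{-1}+\lambda^4)\qquad\text{for all }s\ge e^2t_\rho .
\end{equation}
Let $\tilde z$ be an independent copy of $z$. Put $z_\tau=z\cos\tau+\tilde z\sin\tau$ and $u_\tau=\sqrt m\,z_\tau/\|z_\tau\|$, so that $u_\tau$ has law $P_0$. By (F1) and \eqref{eq:good}, the following hold outside an event of probability $C\epsilon$:
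\begin{itemize}
\item the squared norms of $z$, $\tilde z$ and $z_\tau$ lie in $[m/2,2m]$;
\item both $u$ and $u_\tau$ belong to $\cH$;
\item $|z'H_\rho z|$, $|z'H_\rho\tilde z|$ and $|\tilde z'H_\rho\tilde z|$ are at most $\lambda d_\rho\le C\lambda^2$.
\end{itemize}
Then $|u_\tau'H_\rho u_\tau-u'H_\rho u|\le C\tau\lambda^2$. Fix $\tau$ as a small constant multiple of $\lambda^{-2}$, so that \eqref{eq:g} gives $|\ell_\rho(u_\tau)-\ell_\rho(u)|\le1$.

Let $U=B-\kappa_BI_m/m$. Since $\Pr(\tilde z'U\tilde z<0)\ge4/5$, (F3) provides a constant $c_2\in(0,1)$ with $\Pr(\tilde z'U\tilde z\le-c_2)\ge1/2$. By the symmetry $\tilde z\mapsto-\tilde z$, the event $\{\tilde z'U\tilde z\le-c_2,\ z'U\tilde z\le0\}$ has conditional probability at least $1/4$ given any $z$. Put $\eta=(c_2/4)\sin^2\tau$. If this event occurs, the exceptional event does not, and $p(u)\le\eta$, then
\[
z_\tau'Uz_\tau\le2\eta-c_2\sin^2\tau=-2\eta,
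\]
and so $p(u_\tau)\le-\eta$. Consequently
\begin{align*}
\tfrac14P_0(L_\rho\ge s,\ p\le\eta)&\le P_0(L_\rho\ge s/e,\ p\le-\eta)+C\epsilon\\
&\le E_0[(1-\varphi)\one\{L_\rho\ge s/e\}]+E_0[\varphi\one\{p\le-\eta\}]+C\epsilon .
\end{align*}
By \eqref{eq:np} at $\rho$, the first term is at most $\epsilon/(s/e-t_\rho)\le C\epsilon/s$. By \eqref{eq:np} and \eqref{eq:margin} at $\rho_*$, the second is at most $C\epsilon/\eta$. This proves \eqref{eq:far}.

\smallskip
3) \emph{All distant alternatives.} Let $\mathcal F=\{p\le\eta,\ \sup_{\rho\text{ distant}}\ell_\rho\ge0\}$, with $\mathcal F=\emptyset$ if no $\rho$ is distant. By \eqref{eq:remote}, remote values play no role on $\cG$. By Lemma~\ref{lem:struct}, the other distant values can be split into at most $C\lambda^2\cdot C\lambda^2$ cells, in each of which $D_\rho$ varies by at most $1/2$ and $H_\rho$ by at most $1/(2\lambda)$. On $\cG$, $\ell_\rho$ varies by at most one in each cell. Applying \eqref{eq:far} with $s=1/e$ to one point of each cell, we obtain
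\begin{equation}\label{eq:bad}
P_0(\mathcal B)\le C\epsilon\lambda^8,\qquad\text{where }\mathcal B=\cG^c\cup\mathcal F .
\end{equation}

4) \emph{The rejection region of $\psi$.} Let $c_3$ be a small constant. If $d_\rho\le c_3\delta/\lambda$, then $\ell_\rho\le c_3\delta\le\frac12\log t_*$ on $\cG$. Call $\rho$ \emph{moderate} if it is not distant and $d_\rho>c_3\delta/\lambda$. For moderate $\rho$, Lemma~\ref{lem:lik}(a),(b) gives $d_\rho\le C$, and hence $d_\rho\le C\delta$. Also $w_\rho\ge c\delta/\lambda$. By \eqref{eq:close}, all moderate $\rho$ satisfy
\[
|p_\rho-p|\le h:=C_2\lambda^{3/2}\sqrt{\epsilon/\delta}\qquad\text{on }\cG,
\]
for a constant $C_2\ge1$. Note that $\sqrt\epsilon\le h\le1$. If a distant value exists, then $h/\eta\le C\lambda^{11/2}\sqrt\epsilon$, which is small. Lemma~\ref{lem:lik}(c) now shows that, outside $\mathcal B$,
\begin{align*}
p\le-2h&\quad\Longrightarrow\quad\ell^*\le\max\big(\tfrac12\log t_*,\ \log t_*-c\delta h/\lambda\big)<\log t,\\
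p\le h&\quad\Longrightarrow\quad\ell^*\le\log t_*+C\delta h .
\end{align*}
By the second implication, \eqref{eq:bad} and Lemma~\ref{lem:quad}(c),
\[
P_0(\ell^*>\log t_*+C\delta h)\le\alpha-ch+C\epsilon\lambda^8<\alpha .
\]
Hence $\log t\le\log t_*+C\delta h$. On the other hand, $\ell_{\rho_*}\ge\log t_*-\epsilon+c\delta p$ wherever $p>0$, and $\epsilon\le\delta h$. We conclude that, for a constant $C_3\ge2$,
\begin{equation}\label{eq:strip}
\psi=1\ \text{ on }\{p>C_3h\},\qquad\psi=0\ \text{ on }\{p\le-2h\}\setminus\mathcal B .
\end{equation}

5) \emph{The shortcoming.} Fix $\rho$ with $d_\rho>0$ and consider \eqref{eq:np} for $\psi$. Since $t\le C$, the event $\mathcal B$ contributes at most $C\epsilon\lambda^8$. If $\rho$ is remote, its complement contributes at most $\epsilon$, by \eqref{eq:remote}. So let $\rho$ not be remote. By \eqref{eq:close}, \eqref{eq:strip} and $w_\rho\le C\delta$, outside $\mathcal B$ the tests $\varphi_\rho$ and $\psi$ differ only where
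\[
|p_\rho|\le h_\rho:=C_4\lambda^{3/2}\sqrt{\epsilon/w_\rho},
\]
for a large constant $C_4$. Note that $h_\rho\ge\sqrt\epsilon$.

If $d_\rho h_\rho\le1$, then Lemma~\ref{lem:lik}(c) bounds the integrand there by $Ct_\rho d_\rho h_\rho$. By Lemma~\ref{lem:quad}(b), $P_0(|p_\rho|\le h_\rho)\le Ch_\rho\lambda^2$; this is trivial if $h_\rho>1$. The contribution is thus at most
\[
Ct_\rho d_\rho h_\rho^2\lambda^2\le C\epsilon\lambda^5\max(d_\rho,1)\le C\epsilon\lambda^6 .
\]

If $d_\rho h_\rho>1$, then $t_\rho\le C\epsilon\lambda^3d_\rho\max(d_\rho,1)\le C\epsilon\lambda^5$. So $\rho$ is distant and $C_3h\le\eta$. Where $\psi<1$ we have $L_\rho\le t$ and, by \eqref{eq:strip}, $p\le\eta$. Use \eqref{eq:far} for $s\ge s_0:=\max(e^2t_\rho,\epsilon)$. This gives
\[
\pi^*(\rho)-E_\rho\psi\le E_0[L_\rho(1-\psi)]\le\int_0^tP_0(L_\rho\ge s,\ p\le\eta)\,ds\le s_0+C\epsilon\lambda^4\le C\epsilon\lambda^5 .
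\]
In every case the shortcoming at $\rho$ is at most $C\epsilon\lambda^8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Throughout, $N$ exceeds a large constant. Note that $N\le K^2n$. Put $\zeta=\gamma+N^{-3/2}$.

\smallskip
1) \emph{Geometry.} We may assume $X'X=I_k$. The matrix $C_XM(\rho)X=\rho C_XM_1X+\rho^2C_XM_2X$ has only $k$ columns. Hence \eqref{eq:schur} gives
\[
\|F(\rho)-I_m-\rho F_1-\rho^2F_2\|_F\le C\rho^3\qquad\text{for }\rho\le c .
\]
For $i=1,2$, the matrix $C_X'F_iC_X-M_i$ has bounded rank and norm. So $\nu:=\|F_1^\circ\|_F$ satisfies $|\nu-\sqrt N|\le C$, and $\|F_2\|_F\le C\sqrt N$. In particular, $\gamma^2\le C/N$. Write $F_2^\circ=bF_1^\circ+V$ with $V$ orthogonal to $F_1^\circ$. Then $|b|\le C$ and $\|V\|_F=\gamma N$.

Put $\bar B=-F_1^\circ/\nu$. For $0<\rho\le c$ we get $\|H_\rho\|\le C\rho$ and $c\rho\sqrt N\le d_\rho\le C\rho\sqrt N$. Moreover, $B_\rho$ is within Frobenius distance $C\rho^2/\sqrt N$ of the normalization of
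\begin{equation}\label{eq:dir}
\bar B-\frac{\rho}{(1+b\rho)\nu}\,V .
\end{equation}
In particular $\bar B=\lim_{\rho\to0}B_\rho\in\cV$.

Now let $\rho$ be arbitrary and put $s=\tr F(\rho)/m\le3K$. By \eqref{eq:schur}, the matrices $C_X'F(\rho)^\circ C_X$ and $M(\rho)-sI_n$ differ by a matrix of bounded rank and norm. Assumption~\ref{as:2} therefore gives
\begin{equation}\label{eq:ident}
\rho\sqrt N\le C(1+d_\rho)\qquad\text{for all }\rho\in[0,1).
\end{equation}
In particular $\delta=1$.

\smallskip
2) \emph{The lower bound.} Take $\rho=N^{-1/2}$ and $\rho'=2\rho$. By Step~1 and Lemma~\ref{lem:lik}(a),(b), both $w_\rho$ and $w_{\rho'}$ are at least $c$. By \eqref{eq:dir}, $\|B_\rho-B_{\rho'}\|_F\ge c\gamma-CN^{-3/2}$. Proposition~\ref{prop:low} gives $R_*\ge c\gamma^2-CN^{-3}$.

\smallskip
3) \emph{A weighted density bound.} Put $p=p_{\bar B}$ and $Z=1+Y$. We claim that
\begin{equation}\label{eq:weighted}
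E_0[Z^3\one\{|p|\le hZ^3\}]\le Ch\qquad\text{for all }h>0 .
\end{equation}
By summing over the events $2^j\le Z<2^{j+1}$, it suffices to prove $E_0[Z^7\one\{|p|\le h\}]\le Ch$ for all $h>0$. Restricting to the independent event $1/2\le\chi\le2$ reduces this to $E[\Psi\one\{|z'Uz|\le h\}]\le Ch$, where
\[
U=\bar B-\kappa_{\bar B}I_m/m,\qquad\Psi=\Big(1+\sum_j(z'V_jz)^2\Big)^4 .
\]
By (F1), $\Psi$ and $\|\nabla\Psi\|$ have bounded moments of every fixed order. Let $T=\|Uz\|^2$. Since $1\le\|U\|_F\le C$ and $\|U\|\le CN^{-1/2}$, (F2) gives $ET^{-2}\le C$. Let $f(x)=\max(-h,\min(x,h))$. The derivative of $z'Uz$ along the vector field $\Psi Uz/(2T)$ is $\Psi$. Gaussian integration by parts along this field gives
\[
E[\Psi\one\{|z'Uz|\le h\}]=E\Big[f(z'Uz)\Big(\frac{\Psi\,(z'Uz-\tr U)-(\nabla\Psi)'Uz}{2T}+\frac{\Psi\,z'U^3z}{T^2}\Big)\Big].
\]
(To justify it, replace $T$ by $T+a$ and let $a\downarrow0$.) As $|f|\le h$ and $|z'U^3z|\le\|U\|T$, the Cauchy-Schwarz inequality bounds the right side by $Ch$. This proves \eqref{eq:weighted}.

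For $0<x\le1$, the event $\{p>x/Z-hZ^3\}$ is contained in $\{p>x/(2Z)\}\cup\{|p|\le hZ^3\}$. The same holds for $-p$. So Lemma~\ref{lem:quad}(c) and \eqref{eq:weighted} give
\begin{equation}\label{eq:shift}
\begin{aligned}
P_0(p>x/Z-hZ^3)&\le\alpha-cx+Ch,\\
P_0(-p>x/Z-hZ^3)&\le1-\alpha-cx+Ch .
\end{aligned}
\end{equation}

4) \emph{The rejection region of $\psi$.} Let $\lambda$ be a large constant multiple of $\log N$, so that $e^{-\lambda}\le N^{-3}$ and $\cG=\cG_\lambda$ satisfies $P_0(\cG^c)\le N^{-3}$. Suppose $\rho>0$ is not remote. Then $\rho\le C\lambda/\sqrt N$ by \eqref{eq:ident}, so \eqref{eq:dir} applies. Together with \eqref{eq:ident} it gives
\[
\theta_\rho:=\|B_\rho-\bar B\|_F\le C\zeta(1+d_\rho)^2\le C\lambda^2N^{-1/2}.
\]
Using \eqref{eq:shift} with $h=\theta_\rho$ and $x=C\theta_\rho$, we get $|\kappa_{B_\rho}-\kappa_{\bar B}|\le C\theta_\rho$. Hence
\begin{equation}\label{eq:close2}
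|p_\rho-p|\le C\zeta(1+d_\rho)^2Z .
\end{equation}
Recall that $\log t_*\ge c$. On $\cG$, any $\rho$ with $\ell_\rho\ge\frac12\log t_*$ is not remote, and satisfies $c/Z\le d_\rho\le CZ$ by Lemma~\ref{lem:lik}(a),(d). For such $\rho$ we thus have $|p_\rho-p|\le C_5\zeta Z^3$, with a constant $C_5$. By Lemma~\ref{lem:lik}(c), on $\cG$,
\begin{gather*}
p\le-2C_5\zeta Z^3\quad\Longrightarrow\quad\ell^*\le\max(\tfrac12\log t_*,\ \log t_*-c\zeta)<\log t,\\
\ell^*\le\log t_*+CZ\max(p+C_5\zeta Z^3,0).
\end{gather*}
The second line and \eqref{eq:shift}, with $h=C_5\zeta$ and $x=C\zeta$, give $\log t\le\log t_*+C\zeta$. Choose $\rho_*$ with $\log t_{\rho_*}\ge\log t_*-\zeta$. It is not remote, and $c\le d_{\rho_*}\le C$. By Lemma~\ref{lem:lik}(c) and \eqref{eq:close2}, $L_{\rho_*}>t$ wherever $p>C\zeta Z$. Thus, on $\cG$, we have $\psi=\one\{p>0\}$ unless $|p|\le C\zeta Z^3$.

\smallskip
5) \emph{The upper bound.} Consider \eqref{eq:np} for $\psi$. The event $\cG^c$ contributes at most $CN^{-3}$. If $\rho$ is remote, so does $\cG$. Otherwise, Step~4 shows that on $\cG$ the tests $\varphi_\rho$ and $\psi$ differ only where both $|p|$ and $|p_\rho|$ are at most $C\zeta(1+d_\rho)^2Z^3$. There $d_\rho|p_\rho|\le C\zeta\lambda^6\le1$, so $|L_\rho-t_\rho|\le Ct_\rho d_\rho|p_\rho|$. By \eqref{eq:weighted}, the contribution of $\cG$ is at most $Ct_\rho(1+d_\rho)^5\zeta^2$. Since $t_\rho\le Ce^{-cd_\rho^2}$ by Lemma~\ref{lem:lik}, this is at most $C\zeta^2$.
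\end{proof}

\section{Proofs for the examples and for Section~\ref{sec:ex}}\label{app:ex}

\begin{proof}[Verification of the assumptions]
In Example~\ref{ex:ar}, $-M_1$ is the adjacency matrix of a path, and $M_2=I_n-J$ with $J=\mathrm{diag}(1,0,\dots,0,1)$. So $N=2(n-1)$. Assumption~\ref{as:1}(i) is clear. Assumption~\ref{as:2} follows by looking at the off-diagonal entries of $M(\rho)$. For $\rho\le1/2$, Assumption~\ref{as:1}(ii) follows from $M(\rho)\ge I_n/4$. For $\rho\ge1/2$, write $M(\rho)=(1-\rho)^2I_n+\rho\mathcal L+\rho(1-\rho)J$, where $\mathcal L$ is the Laplacian of the path. The three matrices are positive semidefinite, and the logarithmic derivatives of their coefficients are bounded in absolute value by $2/(1-\rho)$.

In model \eqref{eq:sem} we have $M_1=-(W+W')$, $M_2=W'W$ and
\[
|x'\dot M(\rho)x|\le2\|W(I_n-\rho W)^{-1}\|\,x'M(\rho)x .
\]
In Example~\ref{ex:dir} the norm on the right is at most $\sqrt n/(1-\rho)$, by the bound on the row sums. In Example~\ref{ex:und} we have $W=\Lambda^{-1/2}\tilde W\Lambda^{1/2}$ with $\tilde W$ symmetric and $\|\tilde W\|=1$. So that norm is at most $\sqrt w/(1-\rho)$, and $\|W\|\le\sqrt w$. Assumption~\ref{as:1} follows in both cases.

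It remains to check Assumption~\ref{as:2} in Example~\ref{ex:und}. Since $W$ is nonnegative, $2\|W\|_F^2\le N\le4\|W\|_F^2\le4w\|\tilde W\|_F^2$. Hence $\|M_2\|_F\le\sqrt{wN}$. Let $v_j$ be orthonormal eigenvectors of $\tilde W$ with eigenvalues $\omega_j$. Put $x_j=\Lambda^{-1/2}v_j$, $\mu_j=1-\rho\omega_j>0$ and $s=\tr M(\rho)/n\ge1$. The diagonal entries of $\Lambda^{-1/2}M(\rho)^\circ\Lambda^{-1/2}$ in the basis $(v_j)$ are $(\mu_j^2-s)\|x_j\|^2$. The $\mu_j$ have average one, so
\[
w^2\|M(\rho)^\circ\|_F^2\ge\sum_j(\mu_j^2-s)^2\ge\sum_j(\mu_j-\sqrt s)^2\ge\sum_j(\mu_j-1)^2=\rho^2\|\tilde W\|_F^2\ge\frac{\rho^2N}{4w}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
We apply Theorem~\ref{thm:rate}. The upper bounds are trivial for $N<N_0$.

1) Here $F_2=I_m-G$ with $G=C_X(J+M_1\Pi_XM_1)C_X'$. This matrix is positive semidefinite, has rank at most $k+2$, and has bounded norm. So $\gamma\le C/n$. The orthonormal matrices $I_m/\sqrt m$ and $F_1^\circ/\|F_1^\circ\|_F$ have spectral norm at most $Cn^{-1/2}$. The projection of $G$ onto their span therefore has Frobenius norm at most $Cn^{-1/2}$. Since $\|G\|_F\ge1-(\Pi_X)_{11}$, the leverage condition gives $\gamma\ge c/n$ for large $n$.

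2) This follows from $\gamma^2\le C/N$ and $N\ge2\|W\|_F^2$.

3) Example~\ref{ex:und} applies with $w\le\bar d$. All nonzero weights lie in $[1/\bar d,1]$, so $cn\le N\le Cn$. If $n>\bar d+1$, every vertex has another vertex at distance exactly two. At such a pair, the entries of $I_n$ and $M_1$ vanish and the entry of $M_2$ is at least $\bar d^{-2}$. Hence $\|M_2-aI_n-bM_1\|_F\ge c\sqrt n$ for all $a$ and $b$. The minimizing $b$ in the definition of $\gamma$ is bounded, by Step~1 in the proof of Theorem~\ref{thm:rate}. So is the minimizing $a=\tr(F_2-bF_1)/m$. For these values, $C_X'(F_2-aI_m-bF_1)C_X$ and $M_2-aI_n-bM_1$ differ by a matrix of bounded rank and norm. Thus $\gamma N\ge c\sqrt n-C$, and $\gamma^2\ge c/n$ for large $n$.
\end{proof}

\end{document}
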